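\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\kk}{{\sf k}}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\rk}{\mathrm{rk}}

\title{Complete intersection Jordan types in height three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, for graded Artinian complete intersections of any given degrees and any height $n\ge3$, every subset of the active higher Hessians is the vanishing set at some linear form. Each subset has a unique largest Jordan type, which we give explicitly. The result holds over an algebraically closed field of any characteristic, and it extends the height two correspondence of Altafi, Iarrobino and Khatami. We also disprove the conjectured numerical list of all Jordan degree types of height three Gorenstein algebras. In characteristic zero and socle degree at least nine, that list is correct exactly for the Hilbert functions $(1,3,s,\ldots,s,3,1)$ with $s\le5$.
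\end{abstract}

\tableofcontents

\section{Introduction.}
Let $\kk$ be an algebraically closed field, let $S=\kk[x_1,\ldots,x_n]$, and fix a non-zero linear form $\ell\in S_1$. For a graded Artinian quotient $A$ of $S$, the \emph{Jordan type} $P_{\ell,A}$ is the partition of $\dim_\kk A$ listing the sizes of the Jordan blocks of multiplication by $\ell$. We say that $A=S/(f_1,\ldots,f_n)$ is a complete intersection (CI) of \emph{type} $\bd=(d_1\ge\cdots\ge d_n)$ if $\deg f_r=d_r$. Its Hilbert function $T=T(\bd)$ is symmetric and unimodal. We set
\[
j=\sum_{r\ge1}(d_r-1),\qquad \sigma=\sum_{r\ge2}(d_r-1),
\]
so that $j$ is the socle degree. The conjugate partition $T^\vee$ has $T_i-T_{i-1}$ parts equal to $j+1-2i$, for $0\le 2i\le j$. It is the Jordan type of a strong Lefschetz element.

For $0\le 2i<j$ the \emph{Hessian} $h^i=h^i(A)$ is the determinant of $\ell^{j-2i}:A_i\to A_{j-i}$. In characteristic zero it is, up to a non-zero scalar, the value at $\ell$ of the $i$-th Hessian of the Macaulay dual generator \cite{MW}. We call $i$ and $h^i$ \emph{active} if $2i<j$ and $i\le\sigma$. Any other Hessian vanishes exactly when $h^\sigma$ does (Lemma~\ref{flat}).

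N.~Altafi, A.~Iarrobino and L.~Khatami determined the CI Jordan types for $n=2$, in characteristic zero or large enough \cite{AIK}. They proved that every set of active Hessians is the vanishing set for exactly one such type, and that inclusion of these sets is reversed by dominance of partitions. With J.~Yam\'eogo they extended this work to other height two Hilbert functions \cite{AIKY}.

Much less is known for $n\ge3$. The Jordan types of monomial complete intersections in characteristic zero are listed in \cite[Proposition 3.7]{BMMN}. For Gorenstein algebras, Altafi gave necessary conditions on the ranks of the powers of $\ell$, and classified the height three case with $\ell^3=0$ \cite{Al}. N.~Abdallah, Altafi, Iarrobino and Yam\'eogo showed that these conditions are sufficient for the Hilbert functions $(1,3,s,\ldots,s,3,1)$ with $s\le5$. They conjectured that the same holds for $s=6$, and indeed for every height three Gorenstein sequence \cite[\S1]{AAIY}.

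Our first result carries the correspondence of \cite{AIK} to all heights.

\begin{definition}\label{Pdef}
Let $\Sigma$ be a set of active indices. When $\sigma$ is active, put $k=j+1-2\sigma$. The partition $P_\Sigma=P_\Sigma(\bd)$ is obtained from $T^\vee$ by the following replacements, made on disjoint sets of parts.
\begin{enumerate}[(i)]
\item For each $i\in\Sigma$ with $i<\sigma$, replace a pair of parts $(j+1-2i,\,j-1-2i)$ by $(j-2i,\,j-2i)$. A part $0$ is ignored.
\item If $\sigma\in\Sigma$, replace a part $k$ by $(1^k)$.
\item If both $\sigma-1$ and $\sigma$ are in $\Sigma$, omit the two replacements for these indices, and replace $(k+2,k)$ by $(2^{k+1})$.
\end{enumerate}
\end{definition}
Lemma~\ref{recursion} shows that $T^\vee$ has enough parts for this when $d_3\ge2$.

\begin{thm}\label{thm1}
Let $n\ge3$ and $d_1\ge\cdots\ge d_n\ge2$, let the characteristic of $\kk$ be arbitrary, and let $\Sigma$ be any set of active indices.
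\begin{enumerate}[(a)]
\item There is a CI algebra $A$ of type $\bd$ with $P_{\ell,A}=P_\Sigma$, whose vanishing active Hessians are exactly those indexed by $\Sigma$. Its equations can be chosen to be products of linear forms. At $A$, these Hessians cut out a locus of codimension $|\Sigma|$ in the space of regular sequences of type $\bd$.
\item Every CI algebra $A$ of type $\bd$ with $h^i(A)=0$ for all $i\in\Sigma$ satisfies $P_{\ell,A}\le P_\Sigma$ in the dominance order.
\item $P_{\Sigma_2}\le P_{\Sigma_1}$ if and only if $\Sigma_1\subseteq\Sigma_2$.
\end{enumerate}
\end{thm}

\begin{example}
For $\bd=(3,3,3)$ we have $T=(1,3,6,7,6,3,1)$, and the active indices are $0,1,2$. The eight partitions are
\[
\begin{array}{c|c||c|c}
\Sigma&P_\Sigma&\Sigma&P_\Sigma\\ \hline
\emptyset&(7,5^2,3^3,1)&\{0,1\}&(6^2,4^2,3^2,1)\\
\{0\}&(6^2,5,3^3,1)&\{0,2\}&(6^2,5,3^2,2^2)\\
\{1\}&(7,5,4^2,3^2,1)&\{1,2\}&(7,5,4^2,3,2^2)\\
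\{2\}&(7,5^2,3^2,2^2)&\{0,1,2\}&(6^2,4^2,3,2^2)
\end{array}
\]
In contrast to height two, smaller types also occur: $x_1$ has Jordan type $(3^9)$ on $S/(x_1^3,x_2^3,x_3^3)$.
\end{example}

One would like to list the smaller types as well, and in height three the conjecture of \cite{AAIY} proposes such a list. We call its members \emph{potential Jordan degree types} (Definition~\ref{potential}). Our second result disproves both forms of the conjecture, and shows that in large socle degree the known cases are the only ones.

\begin{thm}\label{thm2}
Let $\mathrm{char}\,\kk=0$, and let $T=(1,3,\ldots,3,1)$ be a Gorenstein sequence of socle degree $j\ge9$. Every potential Jordan degree type for $T$ occurs for a graded Gorenstein algebra if and only if $T=(1,3,s^{j-3},3,1)$ with $s\le5$.
\end{thm}

The ``if'' part is \cite[Theorem 1]{AAIY}. The new part is ``only if'', which we prove in every characteristic. We do not obtain a complete list of Jordan types in height three or higher.

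\medskip\noindent
{\bf Outline of results.}
In Section~\ref{partsec} we give a recursion for $P_\Sigma$ and prove parts (b) and (c) of Theorem~\ref{thm1}. In Section~\ref{constructsec} we prove part (a), by degenerating a complete intersection to an extension of two smaller ones. This degeneration is an algebraic form of the edge contraction argument of W.~Whiteley \cite{Wh}, E.~Babson and E.~Nevo \cite{BN}, and S.~Murai \cite{Mu}. The case $\Sigma=\emptyset$ is essentially their theorem, for a join of boundaries of simplices. What we add is a way to keep prescribed Hessians equal to zero along the deformation. In Section~\ref{threesec} we give two obstructions for Jordan degree types in height three, and deduce Theorem~\ref{thm2}.

\section{Vanishing Hessians and the partitions $P_\Sigma$.}\label{partsec}
In this section we show that $P_\Sigma$ bounds the Jordan types for which the Hessians in $\Sigma$ vanish. From here on a type $\bd$ may have entries equal to $1$.

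For a partition $P$, let $\rk_m(P)=\sum_{p\in P}\max(p-m,0)$, the rank of the $m$-th power of a nilpotent matrix of type $P$. Two partitions of the same integer satisfy $P\le Q$ exactly when $\rk_m(P)\le\rk_m(Q)$ for all $m\ge1$. Hence the condition $P_{\ell,A}\ge Q$ is open in families. Also, the Jordan type of an extension of two modules dominates the union of their Jordan types.

Put $\delta_m(P)=\rk_m(T^\vee)-\rk_m(P)$. Since $\rk_m(T^\vee)=\sum_u\min(T_u,T_{u+m})$, the number $\delta_m(P_{\ell,A})$ is the sum over $u$ of the amounts by which the maps $\ell^m:A_u\to A_{u+m}$ fall short of maximal rank.

\subsection{A recursion for $P_\Sigma$.}
We call $\bd$ \emph{large} if $d_3\ge2$. We call it \emph{basic} if it is $(2,1,\ldots,1)$, or $(c,2,1,\ldots,1)$ with $c\ge2$. In the basic cases $T^\vee$ is $(2)$ or $(c+1,c-1)$, and all the $P_\Sigma$ are defined. Whenever $d_2\ge2$ we set
\[
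\bd'=(d_1-1,d_2-1,d_3,\ldots,d_n),\qquad \be=(d_1+d_2-1,d_3,\ldots,d_n),
\]
reordering $\bd'$ if necessary. Their socle degrees are $j-2$ and $j$. The identity
\[
(1-t^a)(1-t^b)=(1-t)(1-t^{a+b-1})+t(1-t^{a-1})(1-t^{b-1})
\]
gives
\begin{equation}\label{Tsum}
T(\bd)_u=T(\be)_u+T(\bd')_{u-1}.
\end{equation}
Both summands are symmetric about $j/2$, so $T(\bd)^\vee$ is the union of $T(\be)^\vee$ and $T(\bd')^\vee$.

\begin{lemma}[Recursion]\label{recursion}
Let $\bd$ be large. Then $\bd'$ is large or basic, and $i\ge1$ is active for $\bd$ if and only if $i-1$ is active for $\bd'$. Put $\Sigma'=\{i-1\mid i\in\Sigma,\ i\ge1\}$. Then $P_\Sigma(\bd)$ is defined, and it is the union of $P_{\Sigma\cap\{0\}}(\be)$ and $P_{\Sigma'}(\bd')$.
\end{lemma}
\begin{proof}
If $d_2\ge3$ then $\bd'$ is large. Otherwise $d_2=d_3=2$, so $\bd'$ has an entry $2$ and at most one larger entry, and it is large or basic. Since $\sigma\ge2$, the replacement for $i=0$ is of kind (i). It can be made in $T(\be)^\vee$, because $T(\be)_1\ge2$. By induction on $j$, it remains to match the indices $i\ge1$ and their replacements with those for $\bd'$. Let $\sigma'$ be the value of $\sigma$ for $\bd'$.

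If $d_1>d_3$, then $d_1-1$ is a largest entry of $\bd'$. So $\sigma'=\sigma-1$, and the matching is immediate.

If $d_1=d_3=c$, then $j\ge3c-3$, $\sigma=j-c+1$ and $\sigma'=j-c-1$. Thus $2\sigma\ge j$ and $2\sigma'\ge j-3$, so all Hessians are active for both types, and $\sigma$ is not active. The index $\sigma'$ is active only if $c=2$ and $j=3$. In that case replacement (ii) for $\bd'$ is $(2)\to(1,1)$, which agrees with (i) for $\bd$.
\end{proof}

\subsection{The upper bound.}
\begin{lemma}[Hessians in the constant range]\label{flat}
Let $A$ be a CI algebra of type $\bd$ with $\sigma$ active. There are a $\kk$-algebra $\Gamma$ and an element $\xi\in\Gamma$ with the following properties.
\begin{enumerate}[(a)]
\item For $\sigma\le u\le u+m\le j-\sigma$, the map $\ell^m:A_u\to A_{u+m}$ is identified with $\xi^m:\Gamma\to\Gamma$. In particular, each $h^i$ with $i\ge\sigma$ vanishes if and only if $\xi$ is not a unit.
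\item If $\sigma\ge1$ and $h^{\sigma-1}=h^\sigma=0$, then $\dim_\kk\Gamma/\xi^2\Gamma\ge2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\cO=S/(f_2,\ldots,f_n)$, choose a non-zero-divisor $w\in\cO_1$, and let $\xi$ be the class of $\ell$ in $\Gamma=\cO/(w-1)$. Each $\cO_u$ embeds in $\Gamma$. The image is all of $\Gamma$ for $u\ge\sigma$, and it is a hyperplane for $u=\sigma-1$. Since $A_u=\cO_u$ for $u\le d_1-1=j-\sigma$, we obtain (a).

For (b), let $\theta$ be the map $\Gamma=\cO_j\to A_j\cong\kk$. The form $\theta(vv')$ on $\Gamma$ is the pairing of $A_\sigma$ with $A_{j-\sigma}$, so it is non-degenerate. Suppose that $\dim\Gamma/\xi^2\Gamma=1$. Then $\xi\Gamma=\xi^2\Gamma$, so $\Gamma=\kk e\times\Gamma'$, where $e$ is an idempotent, $\xi e=0$, and $\xi$ is a unit on $\Gamma'$.

As $f_1$ is a unit of $\Gamma$, we have $\theta(f_1e)\ne0$. On the other hand $\theta(f_1\cO_{\sigma-1})=0$. Hence $e\notin\cO_{\sigma-1}$, and $A_{\sigma-1}=\cO_{\sigma-1}$ projects isomorphically onto $\Gamma'$. The form $\theta(\xi^{k+1}vv')$ is therefore non-degenerate on $A_{\sigma-1}$. This says that $h^{\sigma-1}\ne0$, a contradiction.
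\end{proof}

\begin{proposition}[Upper bound]\label{upper}
Let $\bd$ be large or basic, and let $A$ be a CI algebra of type $\bd$ with $h^i=0$ for all $i\in\Sigma$. Then $P_{\ell,A}\le P_\Sigma$. If equality holds, no other active Hessian vanishes. Also, $P_{\Sigma_2}\le P_{\Sigma_1}$ implies $\Sigma_1\subseteq\Sigma_2$.
\end{proposition}
\begin{proof}
The replacements of Definition~\ref{Pdef} contribute to $\delta_m(P_\Sigma)$ as follows.
\begin{enumerate}[(i)]
\item The contribution is $1$ for $m=j-2i$.
\item The contribution is $k-m$ for $1\le m<k$.
\item The contribution is $k-1$ for $m=1$, then $2(k+1-m)$ for $2\le m\le k$, and $1$ for $m=k+1$.
\end{enumerate}
All other contributions are zero, and different replacements involve different values of $m$. We check that $\delta_m(P_{\ell,A})$ is at least as large.

For (i), and for $m=k+1$ in (iii), this is the vanishing of a Hessian. For (ii), and for $m=1$ in (iii), each of the $k-m$ maps $\ell^m$ in Lemma~\ref{flat}(a) is singular. For $2\le m\le k$ in (iii), each of those $k-m$ maps has corank at least two, by Lemma~\ref{flat}(b). Moreover $\ell^m:A_{\sigma-1}\to A_{\sigma-1+m}$ has image in $\xi^2\Gamma$, so it is not injective, and its dual map is not surjective. The total is at least $2(k-m)+2$, as required.

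The list above also shows that an active index $i$ lies in $\Sigma$ if and only if $\delta_{j-2i}(P_\Sigma)>0$. The last two assertions follow.
\end{proof}

\begin{lemma}\label{onlyzero}
Let $A$ be a CI algebra. If no Hessian vanishes, then $P_{\ell,A}=T^\vee$. If $j\ge3$ and $h^0$ is the only vanishing Hessian, then $P_{\ell,A}=P_{\{0\}}$.
\end{lemma}
\begin{proof}
By duality it is enough to consider the maps $\ell^m:A_u\to A_{u+m}$ with $m\ge1$ and $2u+m\le j$. Such a map is injective when $h^u\ne0$. If $h^1\ne0$, then $\ell\ne0$ in $A_1$, and so $\ell^{j-1}=\ell^{j-2}\cdot\ell\ne0$. In the second case, therefore, $\ell^j:A_0\to A_j$ is the only map not of maximal rank.
\end{proof}

\section{Complete intersections with prescribed vanishing Hessians.}\label{constructsec}
We now construct the algebras of Theorem~\ref{thm1}(a). The main step is Proposition~\ref{main}, which proves a stronger statement that is suited to induction.

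Let $\cL(\bd)$ be the affine space of arrays $y=(y_{rs})$ of linear forms, with $1\le r\le n$ and $1\le s\le d_r$. To $y$ we attach the forms $f_r=\prod_sy_{rs}$. On the open set where these form a regular sequence, the spaces $A_u$ form vector bundles, so each $h^i$ is locally a regular function. Let $Z_\Sigma$ be the common zero locus in this open set of the $h^i$ with $i\in\Sigma$.

\subsection{Proper points and a splitting family.}
Let $\pi:V\to W$ be a surjective affine map of affine spaces, and let $Z$ be a closed subset of an open subset of $V$, locally defined by $c$ equations. We call $y\in Z$ \emph{$\pi$-proper} if the intersection of $Z$ with the fibre through $y$ has codimension $c$ in that fibre at $y$. We use the following standard consequences of Krull's theorem and the semicontinuity of fibre dimension.
\begin{enumerate}[(P1)]
\item The $\pi$-proper points form an open subset of $Z$. Every component of $Z$ through such a point has codimension $c$ and dominates $W$.
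\item A point $y$ is $\pi$-proper if $Z$ meets some affine subspace of the fibre in codimension $c$ at $y$.
\end{enumerate}

Assume that $d_2\ge2$, and fix $l\in S_1\setminus\kk\ell$. Let $y\in\cL(\bd')$ have forms $g_1,g_2,f_3,\ldots,f_n$, of degrees $d_1-1,d_2-1,d_3,\ldots,d_n$. For $\mu\in S_1$ and $\epsilon\in\kk$, put
\begin{align*}
J&=J(y,\mu,\epsilon)=\big((l+\epsilon\mu)g_1,\ lg_2,\ \mu g_1g_2,\ f_3,\ldots,f_n\big),\\
A'&=A'(y)=S/(g_1,g_2,f_3,\ldots,f_n),\\
B&=B(y,\mu)=S/(l,\ \mu g_1g_2,\ f_3,\ldots,f_n).
\end{align*}
When $B$ is Artinian, it is a CI quotient of $S/(l)$ of type $\be$. Its array consists of $\mu$ and the entries of $y$, taken modulo $l$.

\begin{lemma}[Splitting]\label{split}
There is an open set $U$ of triples $(y,\mu,\epsilon)$ on which $S/J$ has Hilbert function $T(\bd)$, and which contains every $(y,\mu,0)$ for which $A'$ and $B$ are Artinian. At such a point
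\begin{equation}\label{product}
h^i(S/J)=h^i(B)\,h^{i-1}(A'),\qquad\text{where } h^{-1}=1,
\end{equation}
and the Jordan type of $S/J$ dominates the union of those of $B$ and $A'$. At a point of $U$ with $\epsilon\ne0$, the algebra $S/J$ is the CI algebra of the array in $\cL(\bd)$ obtained from $y$ by adding the factors $l+\epsilon\mu$ and $l$.
\end{lemma}
\begin{proof}
Let $U$ be the open set where $\dim(S/J)_u\le T(\bd)_u$ for $u\le j+1$. For $\epsilon=0$ there is an exact sequence
\[
A'(-1)\xrightarrow{\ l\ }S/J\longrightarrow B\longrightarrow0,
\]
so by \eqref{Tsum} the set $U$ contains the stated points. For $\epsilon\ne0$ the generator $\mu g_1g_2$ is redundant, because
\[
\epsilon\mu g_1g_2=g_2\cdot(l+\epsilon\mu)g_1-g_1\cdot lg_2 .
\]
On the dense subset $\epsilon\ne0$ of $U$, the algebra $S/J$ is thus a CI algebra of type $\bd$. By semicontinuity the Hilbert function is $T(\bd)$ on all of $U$. When $A'$ and $B$ are Artinian, the sequence above is then also exact on the left. This gives \eqref{product} and the statement on Jordan types.
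\end{proof}

\subsection{Making $h^0$ vanish.}
\begin{lemma}\label{hzero}
\begin{enumerate}[(a)]
\item At a general point of $\cL(\bd)$ no Hessian vanishes.
\item Suppose that $d_1\ge3$ and $d_2\ge2$. For a general choice of all the factors other than $y_{11}$, there is a choice of $y_{11}$ giving a CI algebra for which $h^0$ is the only vanishing Hessian.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We use induction on $n+j$. If at most one $d_r$ exceeds $1$, then $A\cong\kk[\ell]/(\ell^{d_1})$ for a general array. Otherwise take $y$ and $\mu$ general in Lemma~\ref{split}. By induction and \eqref{product}, no Hessian vanishes at $(y,\mu,0)$, and the same holds for general $\epsilon$.

(b) We apply (P1) to the zero locus of $h^0$ and the projection that forgets $y_{11}$. It is then enough to find one array at which only $h^0$ vanishes, and at which $h^0$ is not identically zero as a function of $y_{11}$. We use induction on $n$.

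Suppose first that $\bd$ is not large. Choose the linear forms $f_3,\ldots,f_n$ so that $S/(f_3,\ldots,f_n)=\kk[\ell,w]$, and dehomogenize by setting $\ell=1$. Let $b=d_2$, and let $f_2$ have distinct roots $q_1,\ldots,q_b\in\kk$. Since $d_1\ge b$, we can choose $f_1$ so that the numbers
\[
c_s=\frac1{f_1(q_s)f_2'(q_s)}
\]
take any non-zero values. As a binary form, $f_1$ is a product of linear forms.

The functional $v\mapsto\sum_sc_sv(q_s)$ on forms of degree $j$ is non-zero. It kills the multiples of $f_2$, and by Lagrange interpolation it kills those of $f_1$. So it is the socle functional of $A$. The Cauchy--Binet formula gives, for $i\le b-1$,
\[
h^i=\sum_{|I|=i+1}V_I^2\prod_{s\in I}c_s ,
\]
where $V_I\ne0$ is the Vandermonde determinant of the $q_s$ with $s\in I$. In particular $h^0=\sum c_s$. For $i\ge1$, the polynomial $h^i$ is not identically zero on the hyperplane $\sum c_s=0$, as one sees by taking exactly $i+1$ of the $c_s$ non-zero. A general point of this hyperplane has all $c_s\ne0$, and only $h^0$ vanishes there; for $i\ge b$ we use Lemma~\ref{flat}(a). As a function of $y_{11}$, the Hessian $h^0$ has the form $\sum c_s'/y_{11}(q_s)$ with all $c'_s\ne0$. It is therefore not identically zero.

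Now suppose that $\bd$ is large, and take $y\in\cL(\bd')$ general. By (a), no Hessian of $A'$ vanishes, and $h^0(B(y,\mu))$ is not identically zero in $\mu$. By (b) for $\be$, there is a $\mu$ for which only $h^0(B)$ vanishes. Keep $y$ fixed. By \eqref{product}, the point $(\mu,0)$ is a proper point of $\{h^0=0\}$ for the projection $(\mu,\epsilon)\mapsto\epsilon$, and no other Hessian vanishes there. By (P1) there is a point with the same two properties and $\epsilon\ne0$. It gives the required array, with $y_{11}=l+\epsilon\mu$.
\end{proof}

\subsection{Arbitrary sets of active Hessians.}
For $w\in S_1\setminus\kk\ell$, let $\pi_w$ be the linear map on $\cL(\bd)$ that reduces every factor modulo $w$. The stabilizer $G$ of $\ell$ in $\mathrm{GL}(S_1)$ is connected, it preserves $Z_\Sigma$, and it is transitive on $S_1\setminus\kk\ell$.

\begin{proposition}\label{main}
Let $n\ge3$, let $\bd$ be large or basic, and let $w\in S_1\setminus\kk\ell$. For every set $\Sigma$ of active indices, $Z_\Sigma$ has a $\pi_w$-proper point of Jordan type $P_\Sigma$.
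\end{proposition}
\begin{proof}
We use induction on $j$. By Proposition~\ref{upper}, it is enough to find a $\pi_w$-proper point whose Jordan type dominates $P_\Sigma$. The same proposition shows that the points of type $P_\Sigma$ form an open subset of $Z_\Sigma$.

\medskip\noindent{\bf Case 1: $\bd$ is basic.}
Fix linear forms $f_3,\ldots,f_n$ with $S/(f_3,\ldots,f_n)=\kk[\ell,w]$. Let each factor of $f_1$ and $f_2$ vary over $\ell+\kk w$. This defines an affine subspace $V$ of a fibre of $\pi_w$.

Put $b=d_2\in\{1,2\}$, and let $\Sigma_0$ be the set of all active indices. Then $P_{\Sigma_0}=(b^{d_1})$. By Proposition~\ref{upper}, $Z_{\Sigma_0}\cap V$ is the locus where $\ell^b=0$ in $A$; the reverse inclusion is clear. On this locus $A$ is free over $\kk[\ell]/(\ell^b)$, so it has Jordan type $P_{\Sigma_0}$. If $d_1>b$, the locus is given by $f_2=\ell^b$. If $d_1=b=2$, it is the hypersurface $\ell^2\in\langle f_1,f_2\rangle$. In both cases it is non-empty, of codimension $|\Sigma_0|$ in $V$.

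By Krull's theorem, a component of $Z_\Sigma\cap V$ that meets this locus has codimension $|\Sigma|$, and no further active Hessian vanishes at its general point. That point is $\pi_w$-proper by (P2). Its Jordan type is $P_\Sigma$ if $\Sigma=\Sigma_0$, as just noted. For proper subsets $\Sigma\subseteq\{0\}$ we use Lemma~\ref{onlyzero}. The remaining possibility is $\Sigma=\{1\}$. Then $\ell^j\ne0$, so the Jordan type dominates $(j+1,1^{j-1})=P_{\{1\}}$.

\medskip\noindent{\bf Case 2: $\bd$ is large.}
Choose $l$ so that $\ell,w,l$ are linearly independent. By induction, $Z_{\Sigma'}\subset\cL(\bd')$ has a $\pi_w$-proper point of type $P_{\Sigma'}$. Let $Y$ be a component of $Z_{\Sigma'}$ through it. By (P1), $Y$ dominates the target of $\pi_w$. Since $G$ is connected it preserves $Y$, and so $Y$ also dominates the target of $\pi_l$. A general point $y\in Y$ is therefore $\pi_w$-proper and of type $P_{\Sigma'}$, and \emph{its reduction modulo $l$ is a general array}.

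We next choose $\mu$. By Lemma~\ref{hzero}(a) for $\be$, the algebra $B(y,w)$ is Artinian and has no vanishing Hessian. Here we use that the stabilizer of $\ell$ in $\mathrm{GL}(S_1/\kk l)$ moves a general linear form to $w$. If $0\notin\Sigma$, take $\mu=w$. If $0\in\Sigma$, use Lemma~\ref{hzero}(b) to choose $\mu$ so that $h^0$ is the only vanishing Hessian of $B(y,\mu)$. In both cases $B(y,\mu)$ has Jordan type $P_{\Sigma\cap\{0\}}(\be)$, by Lemma~\ref{onlyzero}. Moreover, $h^0(B(y,\mu+sw))$ is not identically zero in $s\in\kk$, since $B(y,\mu+sw)=B(y,s^{-1}\mu+w)$ for $s\ne0$.

Consider the family of Lemma~\ref{split} over the affine space
\[
V=\{(\tilde y,\ \mu+sw,\ \epsilon)\mid \pi_w(\tilde y)=\pi_w(y),\ \ s,\epsilon\in\kk\}.
\]
Let $Z\subset V\cap U$ be the zero locus of the $h^i$ with $i\in\Sigma$, and let $p=(y,\mu,0)$. Near $p$ the Hessians $h^i(B)$ with $i\ge1$ do not vanish. By \eqref{product}, the slice $Z\cap\{\epsilon=0\}$ is therefore given near $p$ by
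\[
\tilde y\in Z_{\Sigma'},\qquad\text{together with }h^0(B)=0\text{ if }0\in\Sigma .
\]
The first condition has codimension $|\Sigma'|$, because $y$ is $\pi_w$-proper. The second, when present, allows only finitely many $s$ for each $\tilde y$ near $y$. So the slice has codimension $|\Sigma|$ at $p$. In other words, $p$ is a proper point of $Z$ for the projection to $\epsilon$. By Lemmas~\ref{recursion} and~\ref{split}, the Jordan type at $p$ dominates $P_\Sigma(\bd)$.

Both properties are open in $Z$. By (P1) they hold at some point of $Z$ with $\epsilon\ne0$. For this value of $\epsilon$, adding the factors $l+\epsilon(\mu+sw)$ and $l$ to $\tilde y$ identifies the slice of $V$ with an affine subspace of one fibre of $\pi_w$ in $\cL(\bd)$. By (P2) we obtain the required point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Part (b) is in Proposition~\ref{upper}. Take the algebra $A$ given by Proposition~\ref{main}. By Proposition~\ref{upper}, its vanishing active Hessians are exactly those in $\Sigma$. By (P1), $Z_\Sigma$ has codimension $|\Sigma|$ at this point. The space of regular sequences is smooth, so the local codimension of a closed subset cannot increase on taking its preimage in $\cL(\bd)$. With Krull's theorem, this gives the last assertion of (a).

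In (c), the ``only if'' part is in Proposition~\ref{upper}. The ``if'' part follows by applying (b), for $\Sigma_1$, to the algebra given by (a) for $\Sigma_2$.
\end{proof}

\section{Jordan degree types in height three.}\label{threesec}
In this section $S$ has three variables, $A=S/I$ is a graded Artinian Gorenstein algebra of socle degree $j$, and $R=S/(\ell)$. We recall the conjectured list of Jordan degree types, and then give two obstructions that it misses.

\subsection{Potential Jordan degree types.}
As a graded $\kk[\ell]$-module, $A$ is a direct sum of cyclic modules, called \emph{strings}. We write $p_u$ for a string of length $p$ that starts in degree $u$. The multiset $\cS$ of strings is the \emph{Jordan degree type} of $(A,\ell)$. For any multiset $\cS$ of strings lying in degrees $[0,j]$, and for $t\le j$, define
\begin{align*}
T^t(u)&=\#\{\text{strings that cover the degrees }u,\ldots,u+j-t\},\\
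H^t(u)&=\#\{\text{strings of length}>j-t\text{ that start in degree }u\}\\
&=T^t(u)-T^{t-1}(u-1).
\end{align*}
If $\cS$ comes from $(A,\ell)$, then $T^t$ is the Hilbert function of the Gorenstein algebra $S/(I:\ell^{j-t})$. Also $H^t$ is the Hilbert function of $R/K^t$, where $K^t$ is the image of $I:\ell^{j-t}$ in $R$. Note that $K^t\subseteq K^{t-1}$.

\begin{definition}\label{potential}
A multiset $\cS$ is a \emph{potential Jordan degree type} for $T$ if $T^j=T$, each non-zero $T^t$ is a Gorenstein sequence of socle degree $t$, and each $H^t$ is the Hilbert function of a graded quotient of $R$.
\end{definition}

These are the conditions of \cite[Lemma 2.7]{AAIY}, which come from \cite[Corollary 3.9]{Al}. The $T^t$ are the diagonals of the rank matrix used there. The remaining inequalities in that lemma express that the multiplicities of the strings are non-negative.

We use two classical facts. First, a non-zero finitely supported sequence is the Hilbert function of a quotient of $R$ if and only if it begins $1,2,\ldots,a$ for some $a\ge1$ and is non-increasing from then on. Second, a symmetric sequence of socle degree $t$ is a Gorenstein sequence of height at most three if and only if its first difference, truncated at degree $t/2$, has this form \cite[Theorem 4.2]{St}.

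\subsection{An obstruction from the longest strings.}
\begin{lemma}\label{longest}
Let $\cS$ be the Jordan degree type of $(A,\ell)$, and let $t_0$ be least with $H^{t_0}\ne0$. Then $H^{t_0}$ is the Hilbert function of a CI quotient of $R$, of some type $(b,a)$ with $b\ge a$. If $t\ge t_0$ and $H^t(u)=H^{t_0}(u)$ for one $u\ge b$, then equality holds for all larger $u$.
\end{lemma}
\begin{proof}
We have $\ell^{j-t_0+1}\in I$, so $R/K^{t_0}=S/(I:\ell^{j-t_0})$ is Gorenstein. A Gorenstein quotient of $R$ is a complete intersection \cite{Mac}, so $K^{t_0}$ is generated in degrees at most $b$. If the smaller ideal $K^t$ agrees with it in a degree $u\ge b$, then the two ideals agree in all higher degrees.
\end{proof}

\begin{example}
The multiset $(5_0,5_1,5_1,5_2,1_3)$ is a potential type for the sequence $T=(1,3,4,5,4,3,1)$. It does not occur, since $H^2=(1,2,1)$ and $H^6=(1,2,1,1)$.

Likewise $(4_0,4_1,4_1,4_2,4_2,4_3,1_2,1_4)$ is a potential type for $T=(1,3,6,6,6,3,1)$. It does not occur, since $H^3=(1,2,2,1)$ and $H^6=(1,2,3,1,1)$. So the conjecture already fails for $\ell^4=0$, the first case beyond the classification in \cite{Al}.
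\end{example}

\begin{proposition}\label{growing}
Let $T=(1,3,\ldots,3,1)$ be a Gorenstein sequence with $j\ge9$ and $T_3>T_2$. Then some potential Jordan degree type for $T$ does not occur.
\end{proposition}
\begin{proof}
Write $\chi[u,v]$ for the indicator function of the interval $[u,v]$. The first difference of $T$, truncated at degree $j/2$, has the form
\[
\sum_{a=0}^D\chi[a,r_a],\qquad j/2\ge r_0\ge\cdots\ge r_D\ge D\ge1,\qquad r_0\ge3 .
\]
For $u\le v$ with $u+v\le j$, let the \emph{block} $\langle u,v\rangle$ consist of one string of length $j+1-u-v$ starting in each of the degrees $u,\ldots,v$. It contributes to $H^t$ and $T^t$ exactly when $t\ge u+v$, and we then say that it is \emph{present}. Its contribution to $H^t$ is $\chi[u,v]$. Its contribution to $T^t$ is symmetric about $t/2$, with truncated first difference $\chi[u,\min(v,t-v)]$.

Let $\cS$ be the union of the following blocks, which we arrange in rows.
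\[
\begin{array}{ll}
\text{row }0:&\langle0,2\rangle,\ \langle3,3\rangle,\ \text{and }\langle4,j-r_0\rangle\text{ if }r_0\ge4;\\
\text{row }1:&\langle1,1\rangle,\ \text{and }\langle2,j-r_1\rangle\text{ if }r_1\ge2;\\
\text{row }a:&\langle a,j-r_a\rangle,\ \text{for }2\le a\le D.
\end{array}
\]
Then $T^j=T$. Since $j\ge9$, we have $j-r_a\ge5$. So only $\langle0,2\rangle$, $\langle1,1\rangle$ and $\langle3,3\rangle$ are present for $t\le6$, and
\[
H^1=0,\qquad H^2=\cdots=H^5=(1,2,1),\qquad H^6=(1,2,1,1).
\]
By Lemma~\ref{longest}, $\cS$ does not occur.

It remains to show that $\cS$ is a potential type. For $2\le t\le5$, the sequences $T^t$ are $(1,2,1)$, $(1,3,3,1)$, $(1,3,4,3,1)$ and $(1,3,4,4,3,1)$. Let $t\ge6$, and let $a^*\ge1$ be the last row that has a block present. Since $a+j-r_a$ increases with $a$, every earlier row also has a block present. Both $H^t$ and the truncated first difference of $T^t$ have the form $\sum_{a\le a^*}\chi[a,\rho_a]$, with $\rho_0\ge3$ and $\rho_a\ge a$.

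We claim that $\rho_a\ge a^*-1$ for all $a\le a^*$. This is clear if $a^*\le2$. Otherwise $t\ge a^*+j-r_{a^*}$, so
\[
\min(j-r_a,\ t-j+r_a)\ge a^*\qquad\text{for all }a\le a^*.
\]
The last block of row $1$ is then present, and so is the last block of row $0$ if $a^*\ge4$. This proves the claim. Each of the two sums therefore equals $u+1$ in degrees $u<a^*$, is at most $a^*+1$ in degree $a^*$, and is non-increasing from there. So both are Hilbert functions of quotients of $R$, and $\cS$ satisfies Definition~\ref{potential}.
\end{proof}

\subsection{An obstruction for Sperner number six.}
\begin{proposition}\label{six}
Let $j\ge8$. Then
\[
\cS=(6_0,6_1,\ldots,6_{j-5},\ \ 3_1,3_2,3_{j-4},3_{j-3},\ \ 1_2,1_{j-2})
\]
is a potential Jordan degree type for $T=(1,3,6^{j-3},3,1)$, and it does not occur.
\end{proposition}
\begin{proof}
The non-zero sequences $T^t$ and $H^t$ are listed below. They satisfy Definition~\ref{potential}.
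\[
\begin{array}{c|c|c}
t&T^t&H^t\\ \hline
j-5&(1^{j-4})&(1^{j-4})\\
j-4&(1,2^{j-5},1)&(1^{j-4})\\
j-3&(1,2,3^{j-6},2,1)&(1^{j-4})\\
j-2&(1,3,4^{j-5},3,1)&(1,2,2,1^{j-5})\\
j-1&(1,3,5^{j-4},3,1)&(1,2,2,1^{j-5})\\
j&(1,3,6^{j-3},3,1)&(1,2,3,1^{j-4})
\end{array}
\]
Suppose that $(A,\ell)$ has type $\cS$, and let $N\subset A$ be the kernel of $\ell^3$. From the strings we read that $N_1$ is spanned by a non-zero element $x$, that $\dim N_2=3$, and that $N_3=\kk\ell^3+\ell N_2$. Since $A_2=S_2$, the subspace $xA_1$ of $N_2$ has dimension three, so $N_2=xA_1$. Therefore
\[
xA_2\subseteq N_3=\kk\ell^3+\ell xA_1 .
\]
In $\bar A=A/\ell^3A$ this gives $x\bar A_2\subseteq\ell x\bar A_1$. Multiplying twice by $\bar A_1$, we get
\[
x\bar A_4\subseteq\ell x\bar A_3\subseteq\ell^2x\bar A_2\subseteq\ell^3x\bar A_1=0 .
\]
Thus $xA_4\subseteq\ell^3A$, and $x^2A_4\subseteq x\ell^3A=0$. As $A$ is Gorenstein of socle degree at least six, it follows that $x^2=0$. This contradicts $A_2=S_2$.
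\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
If $T_3>T_2$, apply Proposition~\ref{growing}. Otherwise $T=(1,3,s^{j-3},3,1)$ with $3\le s\le6$, and for $s=6$ we apply Proposition~\ref{six}.

For $s\le5$ and characteristic zero, every potential type is realized in \cite{AAIY}: there are $8$, $26$ and $47$ of them for $s=3,4,5$. That paper lists the types for which each $T^t$ is constant in degrees $2,\ldots,t-2$. This condition is automatic, by descending induction on $t$. Indeed, suppose that it holds for some $t\ge5$. Since $T^{t-1}$ is symmetric and unimodal, we have $H^t(2)\ge H^t(3)=H^t(t-2)$. So $H^t$ is constant in degrees $3,\ldots,t-2$, and the condition holds for $t-1$.
\end{proof}

\begin{remark}
The quotients $K^{t-1}/K^t$ are the central simple modules of T.~Harima and J.~Watanabe, and they are self-dual \cite{HW}. One might hope to repair the conjecture by asking for a chain of ideals in $R=\kk[x,y]$ that has the Hilbert functions $H^t$ and has self-dual quotients. This would account for Lemma~\ref{longest}, but not for Proposition~\ref{six}. The type in that proposition has such a chain, namely
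\[
R\supset(x,y^{j-4})\supset(x^2,xy^2,y^{j-2})\supset(x^3,x^2y,xy^2,y^{j-1}).
\]
Its successive quotients are $R/(x,y^{j-4})$, two shifted copies of $R/(x,y^2)$, and two shifted copies of $\kk$.

\medskip\noindent
{\bf Problem.} Given $\bd$ and $\Sigma$, determine which partitions strictly below $P_\Sigma$ are Jordan types of CI algebras whose vanishing active Hessians are exactly those in $\Sigma$.
\end{remark}

\end{document}
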